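\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\opnorm}[1]{\left\|#1\right\|_{\mathrm{op}}}

\title{Sparsifying Cayley Graphs via Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsieh, Lee, Mohanty, Putterman, and Zhang, and independently Basu, Kothari, Liu, and Meka (SODA 2026), showed that a Cayley graph over any finite group $G$ has a $(1\pm\eps)$ spectral sparsifier with $\mathrm{polylog}(|G|)/\eps^2$ re-weighted generators. Both proofs sample generators by \emph{importance}, and the work lies in showing that the importances have a small sum.

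We bound this sum by one short calculation: it is at most twice the entropy gained by the random walk on the graph, and hence at most $2\ln|G|$. The calculation is the same for all weights and is tight up to a constant factor. Besides simplifying the proof, it lowers the number of generators from $O(\log^4|G|/\eps^2)$ to $O(\log^2|G|/\eps^2)$.
\end{abstract}

\section{Introduction}

Every graph can be replaced by a sparse re-weighted subgraph with nearly the same cuts \cite{BK96}, and even nearly the same Laplacian quadratic form \cite{SS11,BSS12}. For a Cayley graph one would like the subgraph to be a Cayley graph too, so that a short list of generators describes it.

Let $G$ be a finite group, and let $S\subseteq G$ carry weights $w_s\ge 0$. The Cayley graph $H=\Cay(G,S,w)$ has an edge of weight $w_s$ from $u$ to $us$ for each $u\in G$ and $s\in S$. It is undirected if $S=S^{-1}$ and $w_s=w_{s^{-1}}$, and in that case its Laplacian $L_H$ is given by
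\begin{equation}\label{eq:form}
    x^\top L_H x=\frac12\sum_{s\in S}w_s\sum_{u\in G}(x_u-x_{us})^2 .
\end{equation}

\begin{definition}
An undirected Cayley graph $\wt H=\Cay(G,\wt S,\wt w)$ is a \emph{$(1\pm\eps)$ spectral sparsifier} of $H$ if $(1-\eps)L_H\preceq L_{\wt H}\preceq(1+\eps)L_H$.
\end{definition}

Khanna, Putterman, and Sudan \cite{KPS24} introduced this notion and constructed small sparsifiers over $\mathbb F_2^d$. For general groups, Hsieh, Lee, Mohanty, Putterman, and Zhang \cite{HLMPZ26} obtained $O(\log^5|G|/\eps^2)$ generators when the weights are polynomially bounded. Concurrently, Basu, Kothari, Liu, and Meka \cite{BKLM26} obtained $O(\log^4|G|/\eps^2)$. For abelian groups, Basu, Kothari, Meka, and Tudose \cite{BKMT26} have since reached $O(\log|G|/\eps^2)$, by a volume argument that uses characters.

\subsection{Our Results}

We give a short proof of the main theorem of \cite{HLMPZ26}, with a smaller exponent and with no restriction on the weights.

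\begin{theorem}\label{thm:main}
Let $H=\Cay(G,S,w)$ be an undirected Cayley graph over a finite group $G$, and let $\eps\in(0,1)$. Then $H$ has a $(1\pm\eps)$ spectral sparsifier $\Cay(G,\wt S,\wt w)$ with $\wt S\subseteq S$ symmetric and
\[
    |\wt S|=O(\log^2|G|/\eps^2).
\]
A randomized algorithm finds one with probability at least $1-2/|G|^2$, in time polynomial in $|G|$ and the bit length of the weights.
\end{theorem}

The extensions in \cite{HLMPZ26} to Schreier graphs (Remark~\ref{rem:schreier}) and to directed graphs follow with the same bound.

\begin{corollary}\label{cor:directed}
Let $H=\Cay(G,S,w)$ be a possibly directed Cayley graph, and let $\eps\in(0,1)$. Within the same time and success probability, one can find $O(\log^2|G|/\eps^2)$ re-weighted generators from $S$ that preserve, for every $T\subseteq G$, the weight of the edges leaving $T$ up to a factor $1\pm\eps$.
\end{corollary}

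Beyond linear algebra and calculus, the proofs use only Pinsker's inequality and the matrix Chernoff bound.

\paragraph{Related work.}
The sampling scheme is that of Spielman and Srivastava \cite{SS11}, and the notion of importance is the one used in \cite{HLMPZ26,BKLM26}. The closest precedent for our analysis is the theorem of Gurel-Gurevich, Nachmias, and Sachdeva \cite{GNS26} on localization of electrical flows. They write the pseudoinverse of a Laplacian as an integral of the heat kernel, and charge the $\ell_1$ variation of that kernel to its entropy production. We borrow this method, though not their theorem. Comparing a random walk with its translates through entropy increments is an older idea; see \cite{EK10,BDKY15}. Our contribution is to observe that on a Cayley graph this method controls the operator norm attached to each whole generator, and so bounds the total importance.

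\subsection{Technical Overview}

The importance of a generator is the largest fraction of the form \eqref{eq:form} that it contributes at any vector $x$. Sampling by importance gives a sparsifier with $O(\log|G|/\eps^2)$ generators per unit of total importance. The difficulty is that each generator attains its importance at a different vector.

The earlier proofs deal with this by fixing a threshold and counting the generators whose importance exceeds it. They extract a subfamily of generators that interfere little with each other, greedily in \cite{HLMPZ26} and at random in \cite{BKLM26}. They bound the size of that subfamily by finding a relation among its members, and then integrate over the threshold. In \cite{HLMPZ26}, weighted graphs need a further reduction.

We need none of these steps, because we can test all generators against the same vectors: the distributions $p_t$ of the continuous-time random walk started at the identity. If $s$ is important, then translating by $s$ must move $p_t$ appreciably in $\ell_1$. Pinsker's inequality turns that movement into entropy produced by $s$. All the generators together can produce only $\ln|G|$ entropy.

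\section{Cayley Graph Sparsification}

Write $n=|G|$. We discard the identity and any generators of weight zero, and assume that some generator remains. We do not require $S$ or $w$ to be symmetric, and take \eqref{eq:form} as the definition of $L=L_H$ in all cases.

For $g\in G$, let $A_g$ be the permutation matrix with $(A_gx)_u=x_{ug}$, so that $A_gA_{g'}=A_{gg'}$. Put
\[
    D_s=I-A_s,\qquad L_s=\frac{w_s}{2}D_s^\top D_s=\frac{w_s}{2}\,(2I-A_s-A_{s^{-1}}).
\]
Then $L=\sum_{s\in S}L_s$, and every $D_s$ vanishes on $\ker L$. We write $L^\dagger$ for the pseudoinverse of $L$.

\begin{definition}[Importance]
The importance of $s\in S$ is
\[
    \imp(s)=\opnorm{L^{\dagger/2}L_sL^{\dagger/2}}=\frac{w_s}{2}\opnorm{D_sL^\dagger D_s^\top}.
\]
\end{definition}

The two expressions agree because $\opnorm{B^\top B}=\opnorm{BB^\top}$ for $B=D_sL^{\dagger/2}$.

\begin{algorithm}[Importance sampling]\label{alg}
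Let $k=\lceil 18\ln^2 n/\eps^2\rceil$. If $|S|\le k$, return $H$. Otherwise:
\begin{enumerate}
    \item Compute $\tau=\sum_{s\in S}\imp(s)$ and the probabilities $q_s=\imp(s)/\tau$.
    \item Draw $s_1,\dots,s_k$ independently from $q$.
    \item Return the generators drawn, giving $s$ weight $w_s/(kq_s)$ for each time it was drawn.
\end{enumerate}
\end{algorithm}

\subsection{Bounding the Total Importance}

We use Pinsker's inequality, $\|p-p'\|_1^2\le 2\sum_u p_u\ln(p_u/p'_u)$ \cite[Lemma 11.6.1]{CT06}. Averaging it over the two orders of $p$ and $p'$ gives the following form, where $\ln$ acts entrywise.

\begin{fact}\label{fact:pinsker}
Positive probability vectors $p,p'$ satisfy $\|p-p'\|_1^2\le\langle p-p',\,\ln p-\ln p'\rangle$.
\end{fact}

\begin{lemma}\label{lem:total}
For every weighted Cayley graph over $G$, we have $\sum_{s\in S}\imp(s)\le 2\ln|G|$.
\end{lemma}

\begin{proof}
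The graph consists of disjoint copies of the Cayley graph over the subgroup generated by $S$, and passing to one copy does not change the importances. So assume that $S$ generates $G$.

Let $\delta\in\R^G$ be the indicator of the identity, and let $p_t=e^{-tL}\delta$. This is the law at time $t$ of a continuous-time random walk on a connected graph, so it is a positive probability vector for $t>0$. Its entropy $h(t)=-\langle p_t,\ln p_t\rangle$ lies in $[0,\ln n]$. Since $\frac{d}{dt}p_t=-Lp_t$ and $L\one=0$,
\begin{equation}\label{eq:entropy}
    h'(t)=\langle Lp_t,\,\one+\ln p_t\rangle=\langle Lp_t,\,\ln p_t\rangle .
\end{equation}

The matrices $A_g$ span an algebra, so $D_se^{-tL}=\sum_g c_gA_g$ for some real coefficients $c_g$. The vectors $A_g\delta$ are distinct standard basis vectors, so the entries of $D_sp_t=\sum_g c_gA_g\delta$ are exactly these coefficients. As each $A_g$ has norm $1$,
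\begin{equation}\label{eq:convolution}
    \opnorm{D_se^{-tL}}\le\sum_g|c_g|=\|D_sp_t\|_1 .
\end{equation}

Now apply $1/\lambda=2\int_0^\infty e^{-2t\lambda}\,dt$ to the nonzero eigenvalues of $L$. Because $D_s$ vanishes on $\ker L$, this gives $D_sL^\dagger D_s^\top=2\int_0^\infty(D_se^{-tL})(D_se^{-tL})^\top dt$. Therefore
\begin{align*}
    \imp(s)
    &\le w_s\int_0^\infty\opnorm{D_se^{-tL}}^2\,dt
        &&\text{(triangle inequality)}\\
    &\le w_s\int_0^\infty\|D_sp_t\|_1^2\,dt
        &&\text{(by \eqref{eq:convolution})}\\
    &\le w_s\int_0^\infty\langle D_sp_t,\,D_s\ln p_t\rangle\,dt
        &&\text{(Fact~\ref{fact:pinsker} for $p_t$ and $A_sp_t$)}\\
    &=2\int_0^\infty\langle L_sp_t,\,\ln p_t\rangle\,dt .
\end{align*}
Summing over $s$ and using \eqref{eq:entropy}, we obtain $\sum_{s}\imp(s)\le2\int_0^\infty h'(t)\,dt\le2\ln n$.
\end{proof}

\subsection{Spectral Sparsifiers for Undirected Cayley Graphs}

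What remains is the usual analysis of importance sampling. It rests on the following standard form of the matrix Chernoff bound.

\begin{theorem}[{\cite[Theorem 1.1]{Tro12}}]\label{thm:chernoff}
Let $X_1,\dots,X_k$ be independent random positive semidefinite $d\times d$ matrices with $\opnorm{X_i}\le R$ and $\sum_i\E X_i=I$. For every $\eps\in(0,1)$,
\[
    \Pr\Big[\big\|\textstyle\sum_iX_i-I\big\|_{\mathrm{op}}>\eps\Big]\le2d\,e^{-\eps^2/(3R)} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $|S|>k$. The output of Algorithm~\ref{alg} has at most $k$ generators, and its Laplacian is $\wt L=\sum_{i=1}^kL_{s_i}/(kq_{s_i})$. Consider the matrices
\[
    X_i=\frac{1}{kq_{s_i}}\,L^{\dagger/2}L_{s_i}L^{\dagger/2}
\]
as operators on the image of $L$. There $\sum_i\E X_i=I$, and Lemma~\ref{lem:total} gives $\opnorm{X_i}=\tau/k\le\eps^2/(9\ln n)$. By Theorem~\ref{thm:chernoff}, we have $\opnorm{\sum_iX_i-I}\le\eps$ except with probability $2n\,e^{-3\ln n}=2/n^2$. Since $\wt L$ vanishes on $\ker L$, multiplying on both sides by $L^{1/2}$ yields
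\begin{equation}\label{eq:approx}
    (1-\eps)L\preceq\wt L\preceq(1+\eps)L .
\end{equation}

To make the output undirected, give both $s$ and $s^{-1}$ the average of their two output weights. This leaves $\wt L$ unchanged, because $D_s^\top D_s=D_{s^{-1}}^\top D_{s^{-1}}$. The result has at most $2k$ generators, all in $S=S^{-1}$.

The algorithm computes one pseudoinverse and $|S|$ largest eigenvalues, and draws $k<n$ samples, so it runs in polynomial time. Exact eigenvalues are not needed: estimates in $[\imp(s),2\,\imp(s)]$ at most double the bound on $\opnorm{X_i}$, and doubling $k$ compensates.
\end{proof}

\begin{remark}[Schreier graphs]\label{rem:schreier}
The same weights sparsify the Schreier graph of every right action of $G$ on a finite set $Y$. Given $f\in\R^Y$ and $y\in Y$, define $f_y\in\R^G$ by $f_y(u)=f(yu)$. Then
\[
    \sum_{y\in Y}\|D_sf_y\|_2^2=n\sum_{y\in Y}\big(f(y)-f(ys)\big)^2,
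\]
so it suffices to evaluate \eqref{eq:approx} at each $f_y$ and sum over $y$.
\end{remark}

\begin{remark}[Tightness]
If $S$ is the standard basis of $G=\mathbb F_2^d$, then every generator has importance $1$, and the total is $\log_2|G|$. Thus Lemma~\ref{lem:total} is tight up to a factor of $2\ln2$. The second logarithm in Theorem~\ref{thm:main} comes from the matrix Chernoff bound. We do not settle the question, raised in \cite{HLMPZ26}, of whether $O(\log|G|/\eps^2)$ generators suffice for every group.
\end{remark}

\subsection{Cut Sparsification for Directed Cayley Graphs}

As in \cite{HLMPZ26}, the directed case follows from the fact that each generator has balanced cuts.

\begin{proof}[Proof of Corollary~\ref{cor:directed}]
The permutation $u\mapsto us$ moves as many elements into $T$ as out of it. Hence $\frac12\|D_s\one_T\|_2^2$ counts the $s$-edges leaving $T$, and $\one_T^\top L\one_T$ is the total weight leaving $T$ in $H$. The same holds for $\wt L$ and the output of Algorithm~\ref{alg}. The proof of \eqref{eq:approx} did not use symmetry of $S$ or $w$, so evaluating \eqref{eq:approx} at $\one_T$ proves the claim.
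\end{proof}

\begin{thebibliography}{HLMPZ26}

\bibitem[BDKY15]{BDKY15}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
Disorder, entropy and harmonic functions.
\emph{Annals of Probability}, 43(5), 2015.

\bibitem[BK96]{BK96}
A.~A. Bencz\'ur and D.~R. Karger.
Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time.
In \emph{STOC}, pages 47--55, 1996.

\bibitem[BKLM26]{BKLM26}
A.~Basu, P.~K. Kothari, Y.~P. Liu, and R.~Meka.
Sparsifying sums of positive semidefinite matrices.
In \emph{SODA}, pages 6042--6064, 2026. arXiv:2508.08169.

\bibitem[BKMT26]{BKMT26}
A.~Basu, P.~K. Kothari, R.~Meka, and S.~Tudose.
Optimal sparsifiers for abelian Cayley graphs.
arXiv:2607.08261, 2026.

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers.
\emph{SIAM Journal on Computing}, 41(6):1704--1721, 2012.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
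\emph{Elements of Information Theory}.
Wiley, second edition, 2006.

\bibitem[EK10]{EK10}
A.~Erschler and A.~Karlsson.
Homomorphisms to $\R$ constructed from random walks.
\emph{Annales de l'Institut Fourier}, 60(6), 2010.

\bibitem[GNS26]{GNS26}
O.~Gurel-Gurevich, A.~Nachmias, and S.~Sachdeva.
A tight bound on localization of electrical flows.
arXiv:2605.24130, 2026.

\bibitem[HLMPZ26]{HLMPZ26}
J.-T. Hsieh, D.~Z. Lee, S.~Mohanty, A.~Putterman, and R.~Y. Zhang.
Sparsifying Cayley graphs on every group.
In \emph{SODA}, pages 6029--6041, 2026.

\bibitem[KPS24]{KPS24}
S.~Khanna, A.~Putterman, and M.~Sudan.
Code sparsification and its applications.
In \emph{SODA}, pages 5145--5168, 2024.

\bibitem[SS11]{SS11}
D.~A. Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{SIAM Journal on Computing}, 40(6):1913--1926, 2011.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
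\emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\end{thebibliography}

\end{document}
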